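\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\OGC}{\mathrm{OGC}}
\newcommand{\RGC}{\mathrm{RGC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Hairy graphs to root systems via marked trivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

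\begin{abstract}
In every loop order $g$, we determine the asymptotic dimension of the top degree cohomology of the hairy graph complex $\HGC_{n,n}$ as the number of hairs grows. The leading coefficient is given by the mass $\sum 1/|\Aut R|$ of the irreducible simply laced root systems of rank $g$. For odd $n$, this cohomology is the space of connected Jacobi diagrams from the theory of Vassiliev invariants. It follows that, in each loop order, all but a vanishing proportion of the weight systems come from Lie algebras of types $A$, $D$ and $E$. For even $n$, we obtain the asymptotic multiplicity of the sign representation in the weight zero middle cohomology of the moduli space of pointed curves.
\end{abstract}

\maketitle

\section{Introduction}

This work starts from the zig-zag
$$(\HGC_{0,0},\delta)\leftarrow(\OGC_1,\delta_0)\to(\RGC[1],\delta)$$
of A.~Andersson and M.~\v Zivkovi\'c \cite{AZ}, which joins hairy graphs to ribbon graphs through a map of S.~Merkulov and T.~Willwacher \cite{MW}. The left arrow is a quasi-isomorphism, and there is one for every $\HGC_{n,n}$. Such comparisons leave open how large the cohomology is and where its classes come from. We answer both questions in the top degree, for graphs with many hairs.

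Let $\B^n_{g,s}$ be the top degree cohomology of the part of $\HGC_{n,n}$ with first Betti number $g$ and $s$ hairs. It is spanned by trivalent graphs and depends only on the parity of $n$. For odd $n$, it is the space of connected Jacobi diagrams with $g$ loops and $s$ legs. The duals of these spaces are the graded pieces of the space of primitive Vassiliev knot invariants \cite{BN}. For both parities, they appear in the rational homotopy of spaces of long embeddings \cite{AT}.

Put
$$m_g=\sum_R\frac1{|\Aut R|},$$
where $R$ runs over the isomorphism classes of irreducible simply laced root systems of rank $g$.

\begin{thm}\label{thm:main}
Fix $g\ge2$ and $n$. As $s\to\infty$,
$$
\dim\B^n_{g,s}=\begin{cases}
2m_g\,\dfrac{s^{g-1}}{(g-1)!}+o(s^{g-1})&\text{if $s+(n+1)g$ is even,}\\[2mm]
o(s^{g-1})&\text{otherwise.}
\end{cases}
$$
\end{thm}

The orders of the automorphism groups are as follows.
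$$
\begin{array}{c|cccccc}
R&A_g\ (g\ge2)&D_4&D_g\ (g\ge5)&E_6&E_7&E_8\\\hline
|\Aut R|&2(g+1)!&1152&2^gg!&103680&2903040&696729600
\end{array}
$$
Thus $m_g=\frac1{2(g+1)!}+\frac1{2^gg!}$ for $g\ge9$, and there are exceptional terms in loop orders $6$, $7$ and $8$. By \cite{AZ}, the same count applies to the fixed source oriented graph complex.

D.~Bar-Natan conjectured that all weight systems come from Lie algebras \cite{BN}. P.~Vogel \cite{Vog} showed that even the semisimple Lie superalgebras do not give all of them. The map behind Theorem \ref{thm:main} shows that the conjecture is nevertheless asymptotically true in each loop order.

\begin{cor}\label{cor:lie}
Let $n$ be odd and $g\ge2$. The weight systems of the simply laced simple Lie algebras of rank at most $g$ span a subspace of $(\B^n_{g,s})^*$ of codimension $o(s^{g-1})$. For $g\ge9$, types $A$ and $D$ suffice.
\end{cor}

For even $n$, the theorem of M.~Chan, S.~Galatius and S.~Payne \cite{CGP} gives the following consequence.

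\begin{cor}\label{cor:mgn}
Let $g\ge2$. The multiplicity of the sign representation in $W_0H_c^{3g-3+s}(\mathcal M_{g,s};\Q)$ is $2m_gs^{g-1}/(g-1)!+o(s^{g-1})$ if $s\equiv g\pmod 2$, and $o(s^{g-1})$ otherwise.
\end{cor}

Earlier results treat one loop order at a time. For odd $n$ and even $s$, O.~Dasbach \cite{Das} found the dimensions $\lfloor s/6\rfloor+1$ for $g=2$ and $\lfloor(s^2+12s)/48\rfloor+1$ for $g=3$. These agree with $m_2=1/12$ and $m_3=1/48$. The two loop cohomology is known for all parities \cite{CCTW}. For odd $n$ and odd $s$, the space $\B^n_{g,s}$ is conjectured to vanish, which means that Vassiliev invariants do not detect the orientation of a knot. This was proved for $g=3$ by D.~Moskovich and T.~Ohtsuki \cite{MO}, and recently for $g=4$ by G.~Kuperberg \cite{Kup}. Other computations in small loop order may contain further cases of Theorem \ref{thm:main}. We know of none that covers all $g$.

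As in \cite{Roz,MO,TW,Kup}, we replace hairs by polynomials in the momenta of the edges. Evaluating Lie algebra weight systems by labelling edges with roots is also a known technique, see \cite{Roz}. It gives the lower bound. The main work is the converse, Theorem \ref{thm:iso}: with generic coefficients, \emph{every} solution of the IHX relation comes from root systems. We build a Dynkin diagram one loop at a time, and show that only diagrams of finite type survive. The hardest step is to exclude the affine diagram $\widetilde D_4$ in loop order five. There we use a case of the Atiyah conjecture proved by D.~Farkas and P.~Linnell \cite{FL}.

\begin{rem}
The error terms are not uniform in $g$. Theorem \ref{thm:main} does not determine the growth of the number of Vassiliev invariants of a given degree, and it proves only an asymptotic form of the conjecture on orientation.
\end{rem}

\subsection*{Structure of the paper}
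Section \ref{s:def} sets up weight systems with coefficients. In Section \ref{s:map} we construct a map $\Psi$ from functions on root systems to weight systems. Section \ref{s:iso} proves that it is an isomorphism for generic coefficients. The statements above are deduced in Section \ref{s:app}.

\section{Required definitions and results}\label{s:def}

\subsection{General notation}
Vector spaces are over $\Q$ unless stated otherwise. Let $\Lambda$ be a lattice of rank $g\ge1$, and let $G=\GL(\Lambda)$. A \emph{hyperplane} is a sublattice $\Pi$ with $\Lambda/\Pi\cong\Z$. A vector $\beta$ is \emph{transversal} to $\Pi$ if $\Lambda=\Pi\oplus\Z\beta$. Given $\Pi$ and $\beta$, and given $p\in\Pi$, we write $z^p\in G$ for the transvection that fixes $\Pi$ and sends $\beta$ to $\beta+p$.

We use the standard facts on root systems and the numbering of simple roots from \cite{Bou}. Irreducible representations are often named by their dimension. A representation is \emph{minuscule} if all its weights have product $0$ or $\pm1$ with every root.

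\subsection{Marked graphs}
A \emph{marked graph} is a connected trivalent graph $\Gamma$ with a cyclic order at each vertex and an isomorphism $H^1(\Gamma;\Z)\cong\Lambda$. Loops and multiple edges are allowed. For $g=1$ the graph is a circle without vertices. Each directed edge $e$ defines a class $p_e\in\Lambda$, its \emph{momentum}. The momenta add up to zero at each vertex, span $\Lambda$, determine the marking, and vanish exactly on the bridges.

\begin{defi}
Let $W$ be a $G$-module. A \emph{weight system} with values in $W$ is a $G$-equivariant function from isomorphism classes of marked graphs to $W$ that satisfies the AS relation, and the IHX relation at every edge that is not a loop. In IHX, the momenta of all other edges stay fixed. The space of weight systems is denoted by $Z(W)$.
\end{defi}

\subsection{Hairy graph complex}
We refer to \cite{AZ,AWZ} for $\HGC_{n,n}$. We allow tadpoles, which does not change the cohomology for $g\ge2$. The space $\B^n_{g,s}$ consists of trivalent hairy graphs modulo IHX. The following description is standard, see \cite{Roz,MO} for odd $n$ and \cite{TW} in general.

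\begin{prop}\label{prop:hair}
For $g\ge2$ we have $(\B^n_{g,s})^*\cong Z(W_s)$, where $W_s=\Sym^s(\Lambda^*\otimes\Q)\otimes\det^{n+1}$.
\end{prop}

Indeed, a graph with two hairs at one vertex vanishes by symmetry. Any other graph is a trivalent graph with hairs on its edges, and we record a hair on $e$ by the factor $p_e$. The IHX relations that involve a hair become conservation of momentum. For even $n$ a graph is oriented by ordering its edges. This differs from the orientation by cyclic orders by the factor $\det H_1(\Gamma)$, see \cite{CV}.

\subsection{Generic modules}
Call $t\in\Q[G]$ \emph{regular} if left multiplication by $t$ is injective on $\ell^2(G)$. If $t$ is supported on a subgroup, this can be tested on the subgroup. By the Fourier transform, every non-zero element supported on a finitely generated free abelian subgroup is regular.

\begin{defi}
A $G$-module $W$ is \emph{generic} if every regular element acts bijectively on $W\otimes(\Lambda^*)^{\otimes k}$ for all $k\ge0$.
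\end{defi}

In particular, a generic $W$ is a vector space over the fraction field of $\Q[N]$, for every finitely generated free abelian subgroup $N$. If $\Sigma\subset\Lambda$ is a direct summand with a chosen complement, then $W\otimes(\Sigma^*)^{\otimes k}$ is a generic $\GL(\Sigma)$-module for all $k$.

We need one regular element that is not supported on an abelian subgroup. It comes from the following result.

\begin{thm}[\cite{FL}]\label{thm:FL}
Let $p$ be an odd prime. Let $H$ be a torsion-free group containing the kernel of $\GL_d(\Z_p)\to\GL_d(\F_p)$ as a normal subgroup of finite index. Then the kernel on $\ell^2(H)^k$ of any matrix over $\Q[H]$ has integral von Neumann dimension.
\end{thm}

Let $\Sigma$ be a lattice of rank three. A \emph{quadruple} is a set $Q$ of four vectors that span $\Sigma$ and have sum zero, with $Q$ and $-Q$ identified. Consider the root systems $S$ of type $A_3$ that span $\Sigma$. If $S=\{\pm\epsilon_i\pm\epsilon_j\}$, it contains exactly three quadruples,
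\begin{equation}\label{eq:Qi}
Q_i=\{\epsilon_i+\epsilon_j,\ \epsilon_i-\epsilon_j,\ -\epsilon_i+\epsilon_k,\ -\epsilon_i-\epsilon_k\},\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
Any two of them determine $S$. Each quadruple lies in exactly three systems $S$, one for each way of dividing it into two pairs of orthogonal roots.

\begin{lemma}\label{lem:quad}
Let $W$ be a generic $\GL(\Sigma)$-module, and let $\phi$ be an equivariant function from quadruples to $W$. If $\sum_{Q\subset S}\phi(Q)=0$ for every $S$, then $\phi=0$.
\end{lemma}
\begin{proof}
The group $\SL_3(\Z)$ is transitive on the quadruples and on the systems $S$, with stabilizers of order $24$. Fix $Q\subset S$, and let $e$ and $e'$ be the averaging idempotents of their stabilizers. The stabilizer of $S$ permutes its three quadruples transitively, so $\phi(Q)$ is killed by $t=ee'e+1-e$. We show that $t$ is regular.

The kernel of $t$ on $\ell^2(\SL_3(\Z))$ is isomorphic to the kernel of the incidence operator $I:\ell^2(\{Q\})\to\ell^2(\{S\})$. Let $\mu$ be the spectral measure of $I^*I$ at the delta function of $Q$. The kernel has von Neumann dimension $\mu(\{0\})/24$. We have $I^*I=3+A$, where $A$ is the adjacency operator of a simple $6$-regular graph. So the first two moments of $\mu$ are $3$ and $15$. The Cauchy--Schwarz inequality gives $9\le15(1-\mu(\{0\}))$. Hence the dimension is at most $1/60$.

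For $p\ge5$, the matrices in $\GL_3(\Z_p)$ that are upper unitriangular modulo $p$ form a torsion-free group. It meets $\SL_3(\Z)$ in a subgroup of index $(p^2-1)(p^3-1)$. Von Neumann dimension is preserved by induction and is multiplied by the index under restriction \cite{Luck}. By Theorem \ref{thm:FL}, our dimension becomes an integer when multiplied by this index. For $p=5$ and $p=11$ the indices are $2976$ and $159600$, with greatest common divisor $48$. So the dimension lies in $\frac1{48}\Z$, and it must be zero.
\end{proof}

\section{The map $\Psi$}\label{s:map}

From now until the end of Section \ref{s:iso}, $W$ is a generic $G$-module.

\subsection{Root structures}
A \emph{root structure} on $\Lambda$ is an irreducible simply laced root system $R\subset\Lambda$ that spans $\Lambda$. It determines a scalar product in which the roots have norm $2$, and it consists of all vectors of norm $2$. Let $\g_R$ be the corresponding split simple Lie algebra, with its $\Lambda$-grading and its normalized invariant form.

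For a marked graph $\Gamma$, put the tensor $([a,b],c)$ at each vertex and the component of the Casimir tensor in degree $(p_e,-p_e)$ on each edge $e$. Contracting gives a number $w_R(\Gamma)$. It satisfies AS, and it satisfies IHX by the Jacobi identity. It vanishes unless all momenta lie in $R\cup\{0\}$. For a fixed $\Gamma$ this leaves finitely many $R$, because products of roots are bounded.

For a $G$-equivariant function $f$ from root structures to $W$, let $\Psi(f)=\sum_Rw_R\,f(R)$. The orbits of root structures correspond to isomorphism classes of root systems. So we have defined a map
\begin{equation}\label{eq:Psi}
\Psi:\bigoplus_{[R]}W^{\Aut R}\longrightarrow Z(W).
\end{equation}
This definition makes sense for every $G$-module and is natural in it.

\subsection{Lollipops}
Let $\Gamma'$ be marked by a hyperplane $\Pi$, let $e$ be a directed edge of $\Gamma'$, and let $\beta$ be transversal. We write $\Gamma'\circ_e\beta$ for the graph obtained by joining the midpoint of $e$, by a bridge, to a loop of momentum $\beta$. We call the added piece a \emph{lollipop}. The cyclic orders at the new vertices are fixed by the directions of $e$ and of the loop, in such a way that
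\begin{equation}\label{eq:lolli}
w_R(\Gamma'\circ_e\beta)=\begin{cases}(\beta,p_e)\,w_{R\cap\Pi}(\Gamma')&\text{if $\beta\in R$ and $R\cap\Pi$ is a root structure on $\Pi$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Irreducibility of $R\cap\Pi$ is necessary here, because the connected graph $\Gamma'$ must be labelled by a single simple ideal of the Levi subalgebra.

\subsection{Graded modules}
Let $S$ be a root structure on a sublattice $\Sigma$ of a hyperplane $\Pi$, and let $\beta$ be transversal to $\Pi$. A \emph{graded $S$-module} over $\beta+\Sigma$ is a finite dimensional $\g_S$-module $M$ with a compatible grading by this coset. We call it \emph{fundamental} if the underlying representation is fundamental. The possible gradings of an irreducible representation are permuted simply transitively by the $z^p$ with $p\in\Sigma$.

Let $\Omega_M(q)\in\Sigma^*$ be the sum of the weights of $M_q$, counted with multiplicity. It is additive in $M$ and vanishes for trivial modules.

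Choose simple roots $\alpha_i$. Let $V_i$ be the fundamental representations, with highest weights $\omega_i$. Let $F$ be the field of rational functions in the $z^{\alpha_i}$, and put
$$\nabla^S_i=\sum_\mu\dim(V_i)_\mu\;z^{\omega_i-\mu}\otimes\mu\ \in F\otimes\Sigma^*.$$
This is a polynomial in the $z^{\alpha_j}$ with constant term $\omega_i$. Hence the $\nabla_i^S$ form a basis. The dual basis $\lambda^S_i\in F\otimes\Sigma$ is regular at the origin, where $\lambda_i^S$ takes the value $\alpha_i$.

\begin{lemma}\label{lem:exp}
Let $\Omega:\beta+\Sigma\to\Hom(\Sigma,W)$ be equivariant for the $z^p$ with $p\in\Sigma$. There is a unique function $a$ from fundamental graded $S$-modules to $W$, equivariant for the same group, such that
$$\Omega(q)=\sum_M\Omega_M(q)\,a(M).$$
It vanishes on the modules of type $V_i$ if and only if $\Omega(\beta)(\lambda_i^S)=0$.
\end{lemma}
\begin{proof}
Let $M_i$ be $V_i$ with its highest weight vector in degree $\beta$. By equivariance, the equation is equivalent to $\Omega(\beta)=\sum_i\nabla_i^S\,a(M_i)$. Its unique solution is $a(M_i)=\Omega(\beta)(\lambda_i^S)$.
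\end{proof}

\begin{rem}\label{rem:lead}
Let $D\subset S$ be an irreducible subsystem, with the induced positive roots. Then $\lambda_j^D$ is regular at the origin of the coordinates $z^{\alpha_i}$, and its value there is the $j$-th simple root of $D$. So any family of such elements has rank at least the rank of these values. Moreover, $\lambda_j^D$ kills $\nabla_i^S$ whenever $V_i$ restricts to a sum of trivial representations and of fundamental representations of $D$ other than the $j$-th.
\end{rem}

Suppose now that $\Sigma=\Pi$. Let $M$ be fundamental, with lowest weight $-\omega_i$. Attach a new node to the node $i$ of the Dynkin diagram of $S$. If the result is a Dynkin diagram, we say that $M$ has \emph{finite type}. In that case there is a unique root structure $R_M$ on $\Lambda$ with $R_M\cap\Pi=S$ for which $M$ is the part of $\g_{R_M}$ in degrees $\beta+\Pi$. Its new simple root is the degree of the lowest weight vector.

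Every root structure $R$ with $R\cap\Pi=S$ arises in this way, since $S$ is obtained by deleting a leaf from a suitable base of $R$. Modules of finite type are minuscule.

\subsection{Non-separating cycles}
Let $g\ge2$. An embedded circle $C$ in a marked graph $\Gamma$ is \emph{non-separating} if the topological space $\Gamma\setminus C$ is connected. The momenta off $C$ span a hyperplane $\Pi$. Once $C$ is directed, the momenta along it lie in one transversal coset $\beta+\Pi$.

\begin{lemma}\label{lem:cycle}
Every marked graph has a non-separating cycle.
\end{lemma}
\begin{proof}
Choose a cycle $C$ and a component $K$ of its complement, with $K$ maximal under inclusion. Let $K$ be attached to $C$ at the vertex $v$. Suppose there is another component $K'$. By trivalence it is not attached at $v$. It contains a cycle or is attached at two points, so $(C\setminus v)\cup K'$ contains a cycle. This cycle avoids $K\cup\{v\}$, contradicting maximality.
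\end{proof}

\begin{lemma}\label{lem:slide}
Let $d$ be a $W$-valued function on pairs $(\Gamma,C)$, where $C$ is a directed non-separating cycle with momenta in $\beta+\Pi$. Suppose that $d$ is equivariant for the $z^p$, and satisfies AS, and IHX at the edges of $C$. If $d$ vanishes whenever $C$ is a loop, then $d=0$.
\end{lemma}
\begin{proof}
Use induction on the number $k\ge2$ of legs attached to $C$. By IHX, exchanging two adjacent legs changes $d$ by its value on a shorter cycle. That cycle is again non-separating, so the change is zero. No leg is a bridge, so we may pick one with momentum $p\neq0$. Moving it once around $C$ shifts all momenta on $C$ by $\pm p$. Thus $(z^p-1)d(\Gamma,C)=0$, and $z^p-1$ is invertible on $W$.
\end{proof}

Let $M$ be a graded $S$-module over $\beta+\Pi$, where $S$ is a root structure on $\Pi$. Define $w_M(\Gamma,C)$ in the same way as $w_R$, labelling $C$ by $M$ and the other edges by $\g_S$. It satisfies AS, and IHX at the edges of $C$. On a lollipop it equals $\Omega_M(\beta)(p_e)\,w_S(\Gamma')$. If $M$ has finite type, then $w_M(\Gamma,C)=w_{R_M}(\Gamma)$.

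\section{The map is an isomorphism}\label{s:iso}

\begin{thm}\label{thm:iso}
For every generic $G$-module $W$, the map $\Psi$ of \eqref{eq:Psi} is an isomorphism.
\end{thm}

The proof is by induction on $g$ and takes up this section. For $g=1$ both sides are $W^{\{\pm1\}}$. Let $g\ge2$, assume the theorem in smaller ranks, and let $c\in Z(W)$.

\subsection{The coefficients of a weight system}
Fix a hyperplane $\Pi$ and a transversal $\beta$. By AS and IHX, the value $c(\Gamma'\circ_e\beta)$ is a linear function of $p_e$. As $\Gamma'$ varies, this gives a weight system on $\Pi$ with values in the generic $\GL(\Pi)$-module $\Hom(\Pi,W)$. To check IHX at an edge, note that the momenta of the other edges span $\Pi$. By induction,
\begin{equation}\label{eq:Omega}
c(\Gamma'\circ_e\beta)=\sum_{R'}w_{R'}(\Gamma')\,\Omega(R',\beta)(p_e)
\end{equation}
for a unique $\GL(\Pi)$-equivariant function $R'\mapsto\Omega(R',\beta)$ on the root structures of $\Pi$. Uniqueness shows that $\Omega$ is $G$-equivariant, and AS gives $\Omega(R',-\beta)=-\Omega(R',\beta)$.

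By Lemma \ref{lem:exp},
\begin{equation}\label{eq:a}
\Omega(R',\beta)=\sum_M\Omega_M(\beta)\,a(M),
\end{equation}
where $M$ runs over the fundamental graded $R'$-modules. The function $a$ is $G$-equivariant and satisfies $a(M^*)=a(M)$. We say that $M$ \emph{occurs} if $a(M)\neq0$.

Applying Lemma \ref{lem:slide} to the difference of the two sides, we get
\begin{equation}\label{eq:wilson}
c(\Gamma)=\sum_{R',M}w_M(\Gamma,C)\,a(M)
\end{equation}
for every directed non-separating cycle $C$. The sum is finite. By Lemma \ref{lem:cycle}, the function $a$ determines $c$.

If $c=\Psi(f)$, then \eqref{eq:lolli} shows that $a(M)=f(R_M)$ for $M$ of finite type, and $a(M)=0$ otherwise. Hence $\Psi$ is injective.

For a general $c$, write $f(R_M,\Pi)=a(M)$ when $M$ has finite type. Suppose that, for the root structures $R$ of one isomorphism type, we have found an equivariant function $f(R)$ that equals $f(R,\Pi)$ for certain hyperplanes $\Pi$. Subtracting $\Psi(f)$ from $c$ removes these coefficients, and changes no coefficient that belongs to another type of $R$. We prove surjectivity by reducing $a$ to zero with such subtractions.

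\subsection{Loop orders two and three}
The momenta of a marked theta graph, with their negatives, form a root structure $R$ of type $A_2$. Those of a marked tetrahedron form one of type $A_3$. In both cases $w_R$ is non-zero on the graph, and no other root structure contains the momenta.

All fundamental modules have finite type in these ranks. So \eqref{eq:wilson} reads $c(\Gamma)=w_R(\Gamma)f(R,\Pi)$. The three cycles of the theta graph, and the four triangles of the tetrahedron, give all the hyperplanes in question. Thus $f(R,\Pi)$ does not depend on $\Pi$, and we are done. From now on $g\ge4$.

\subsection{Two lollipops}
Write $\Lambda=\Sigma\oplus\Z\beta_1\oplus\Z\beta_2$ and $\Pi_i=\Sigma\oplus\Z\beta_i$. For $p\in\Sigma$, let $x^p$ be the transvection that adds $p$ to $\beta_1$ and fixes $\Pi_2$. Let $y^p$ add $p$ to $\beta_2$ and fix $\Pi_1$. These generate a free abelian group, so $W$ is a vector space over the field of rational functions in $x$ and $y$.

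Let $S$ be a root structure on $\Sigma$, and let $M_i$ be a fundamental graded $S$-module over $\beta_i+\Sigma$. If $M_1$ has finite type, it defines a root structure $R_1$ on $\Pi_1$. Restrict $\Omega(R_1,q)$ to $\Sigma$, for $q\in\beta_2+\Sigma$, and expand the result by Lemma \ref{lem:exp}. Let $b(M_1,M_2)$ be the coefficient of $M_2$. If $M_1$ does not have finite type, put $b(M_1,M_2)=0$. Define $b(M_2,M_1)$ symmetrically.

\begin{lemma}\label{lem:sym}
We have $b(M_1,M_2)=b(M_2,M_1)$.
\end{lemma}
\begin{proof}
Attach lollipops of momenta $\beta_1$ and $\beta_2$ to edges $e_1$ and $e_2$ of a graph $\Gamma''$ marked by $\Sigma$. By \eqref{eq:Omega} and \eqref{eq:lolli}, the value of $c$ on the result is
$$\sum_Sw_S(\Gamma'')\sum_{M_1,M_2}\Omega_{M_1}(\beta_1)(p_{e_1})\,\Omega_{M_2}(\beta_2)(p_{e_2})\,b(M_1,M_2).$$
Removing the lollipops in the other order gives the same expression with $b(M_2,M_1)$. By injectivity of $\Psi$ in rank $g-2$, the inner sums agree for each $S$. The products $\nabla_i^S(x)\otimes\nabla^S_j(y)$ are linearly independent, so the coefficients agree.
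\end{proof}

We draw two consequences. Call a node $j$ of $S$ \emph{dead} if attaching a new node to it gives either a diagram that is not a Dynkin diagram, or the diagram of a type of rank $g-1$ for which no module occurs.

\begin{lemma}\label{lem:dead}
Let $R'$ be a root structure on $\Pi_1$ with $R'\cap\Sigma=S$. If $j$ is dead, then $\Omega(R',\beta_2)(\lambda^S_j)=0$.
\end{lemma}
\begin{proof}
If $M_2$ has type $V_j$, then $b(M_2,M_1)=0$. Here we use that duality acts by a diagram automorphism. Apply Lemmas \ref{lem:sym} and \ref{lem:exp}.
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $R$ be a root structure on $\Lambda$. Let $\alpha$ be a leaf of its diagram whose neighbour $\alpha'$ has valence two. Let $R_1$ be obtained by deleting $\alpha$, and $S$ by deleting both nodes. Let $V$ be the representation of $\g_S$ generated by the root vector of $\alpha'$.

Suppose that the representations of $\g_{R_1}$ that occur, together with the one defining $R$, are minuscule, and that their direct sum contains $V$ exactly once. Then $f(R,\Pi)$ is constant on the Weyl orbit of the hyperplane spanned by $R_1$.
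\end{lemma}
\begin{proof}
Take $\beta_1=\alpha'$ and $\beta_2=\alpha'+\alpha$, so that $\Pi_2=s_\alpha\Pi_1$. Let $M_i$ be the part of $\g_R$ in degrees $\beta_i+\Sigma$. Both have type $V$.

A minuscule module restricts to a sum of fundamental and trivial modules. So $b(M_1,M_2)$ is the sum of the $a(M)$ over the graded $R_1$-modules $M$ that contain $M_2$. By assumption there is a single term, namely $f(R,\Pi_1)$. Likewise $b(M_2,M_1)=f(R,\Pi_2)$.

Hence $f(R,\Pi_1)$ is fixed by $s_\alpha$. By equivariance it is fixed by the other simple reflections too.
\end{proof}

\subsection{Theta subgraphs}
Loop orders four and five need a further relation. Keep the notation of the previous subsection. Take two vertices joined by three paths, all directed from the first vertex to the second. Choose base points on paths $1$ and $2$.

Let $X$ be a connected trivalent graph with $k\ge3$ ordered legs and with $b_1(X)+k-1=g-2$. Give it conserved momenta that span $\Sigma$ and are non-zero on the legs. Attach leg $1$ near either end of path $1$. Attach legs $k,k-1,\dots,2$ in turn near either end of path $2$, each one outside the earlier ones. Prescribe the momentum $\beta_i$ at the base point of path $i$. Let $[X]$ be the sum of the resulting $2^k$ marked graphs, with a minus sign for every leg attached before a base point.

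Paths $2$ and $3$ form a non-separating cycle with hyperplane $\Pi_1$. Consider a term $(R',M)$ of \eqref{eq:wilson} for this cycle. It vanishes on $[X]$ unless $S=R'\cap\Sigma$ is a root structure on $\Sigma$. Let $U_1$ be the part of $\g_{R'}$ in degrees $\beta_1+\Sigma$, and let $U_2$ be the part of $M$ in degrees $\beta_2+\Sigma$.

Inserting operators into paths $1$ and $2$ of the theta graph gives a $\g_S$-invariant bilinear form $B_M$ on $\End U_1\times\End U_2$. Let $\pi_i$ be the projector onto degree $\beta_i$. Let $X_S$ be the tensor in $\g_S^{\otimes k}$ defined by $X$, multiplied out in the enveloping algebra. Our signs turn each leg into a commutator. By invariance of $B_M$, the term is therefore
$$B_M(\pi_1,X_S\cdot\pi_2)\,a(M),$$
up to a sign depending only on $k$.

The cycle formed by paths $1$ and $3$ gives the same expression. For this cycle $R'$ lives on $\Pi_2$, the space $U_2$ lies in $\g_{R'}$, and $U_1$ lies in $M$. For $u$ in the enveloping algebra of $\g_S$, put
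$$\Delta_S(u)=\sum_{R'\subset\Pi_1,\,M}B_M(\pi_1,u\cdot\pi_2)\,a(M)-\sum_{R'\subset\Pi_2,\,M}B_M(\pi_1,u\cdot\pi_2)\,a(M),$$
where $R'\cap\Sigma=S$ in both sums. The two computations of $c([X])$ agree, so
\begin{equation}\label{eq:theta}
\sum_S\Delta_S(X_S)=0.
\end{equation}

\begin{lemma}\label{lem:four}
If $g=4$ and $R$ has type $D_4$, then $f(R,\Pi)$ does not depend on $\Pi$.
\end{lemma}
\begin{proof}
Let $\beta_1,\beta_2$ be two leaves of a base of $R$. Let $S$, of type $A_2$, be spanned by the other two simple roots. We have $\End(3)=1+8$. So on elements of positive degree in the enveloping algebra, $\Delta_S$ is the matrix coefficient of the adjoint representation given by a tensor $Y\in\Sigma^*\otimes\Sigma^*\otimes W$.

Let $X$ be a tripod with momenta $\gamma_1,\gamma_2,\gamma_3\in S$. No other root structure contains these, so \eqref{eq:theta} says that $Y(\gamma_1,\gamma_3)=0$. The tensors $\gamma_1\otimes\gamma_3$ span $\Sigma\otimes\Sigma$, so $Y=0$.

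Group the terms of $Y$ into orbits under the $x^p$ and $y^p$. This expands $Y$ in the basis $\nabla^S_i(x)\otimes\nabla^S_j(y)$, according to the types of $U_1$ and $U_2$. Look at the case where both have the type $3$ generated by the root vector of $\beta_1$. The fundamental representations of $A_3$ restrict as $1+3$, $3+\bar3$ and $\bar3+1$, in order of increasing degree. Path $3$ carries the piece that follows $3$, so only the middle one contributes.

Thus each of the two sums contributes just the orbit of the module belonging to $R$, with the same form $B_M$. This form is a non-zero multiple of the trace against the antisymmetrizer of $3\otimes3$, and its adjoint component is non-zero. Hence $f(R,\Pi_1)=f(R,\Pi_2)$.

So the three hyperplanes obtained by deleting a leaf give the same value. This value is fixed by three parabolic subgroups that generate the Weyl group, and the claim follows.
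\end{proof}

\begin{lemma}\label{lem:five}
If $g=5$, the adjoint representation of $D_4$ does not occur.
\end{lemma}
\begin{proof}
Now $S=\{\pm\epsilon_i\pm\epsilon_j\}$ has type $A_3$. In each term of $\Delta_S$, one of $U_1$ and $U_2$ is $4$, $\bar4$ or $6$. We have $\End(4)=1+15$ and $\End(6)=1+15+20$, where $20$ is the space of traceless self-adjoint operators. So $\Delta_S$ is a sum of matrix coefficients between zero weight vectors of $1$, $15$ and $20$.

Let $\kappa_i$ be the traceless part of the projector onto the weights $\pm\epsilon_i$ of $6$. The $\kappa_i$ have sum zero and span the zero weight space $K$ of $20$. Using the trace form, the part of $\Delta_S$ that belongs to $20$ is given by a tensor $Y_S\in K\otimes K\otimes W$.

\emph{Step 1: the shape of $Y_S$.} Put
$$c_i(x)=x^{\epsilon_i}+x^{-\epsilon_i},\qquad P_i(x)=(c_i-c_j)(c_i-c_k)=\prod_{\gamma\in Q_i}(x^\gamma-1),$$
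with $Q_i$ as in \eqref{eq:Qi}. We suppress the monomial factors needed to bring exponents into $\Sigma$. The sum $\sum_ic_i^r/P_i$ is $0$ for $r=0,1$, and it is $1$ for $r=2$. So $\nu_x(\kappa_i)=1/P_i(x)$ defines a functional on $K$ that kills $\xi(x)=\sum_ic_i(x)\kappa_i$.

In the first sum of $\Delta_S$, only terms with $U_1=6$ contribute to $Y_S$. For these, $R'$ has type $D_4$. Summing over the translates by the $x^p$ turns the $K$-component of $\pi_1$ into a multiple of $\xi(x)$. The second sum behaves symmetrically. Hence
\begin{equation}\label{eq:Y}
Y_S=\xi(x)\otimes\Xi_1-\Xi_2\otimes\xi(y),\qquad\text{and so}\qquad(\nu_x\otimes\nu_y)Y_S=0,
\end{equation}
for some $\Xi_1,\Xi_2\in K\otimes W$.

We compute $\nu_y(\Xi_1)$. Write $R'=\{\pm\epsilon_i\pm\epsilon_j\mid0\le i<j\le3\}$, so that $U_1$ has the roots $\epsilon_0\pm\epsilon_i$. The pieces $U_2$ of fundamental $R'$-modules are $1$, $4$, $\bar4$, $6$ and $15+1$. The first three do not contribute to $\Xi_1$. The piece $6$ contributes a multiple of $\xi(y)$, which $\nu_y$ kills. The piece $15+1$ comes from a single orbit of modules $M$ under the $y^p$, of adjoint type.

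For such an $M$, the form $B_M$ pairs the projector onto a root $\gamma$ of $U_1$ with the projector onto a weight $\mu$ of $U_2$ to give $\tr(e_{-\gamma}e_\gamma|M_\mu)$, up to a common sign. For $\gamma=\epsilon_0+\epsilon_i$, this trace is $2$ if $\mu=0$, it is $1$ if $\mu=-\epsilon_i\pm\epsilon_j$, and it is $0$ otherwise. Summing over the orbit and over $\gamma=\epsilon_0\pm\epsilon_i$, the contribution to $\Xi_1$ is a non-zero multiple of
$$\sum_i\bigl(4+c_i(y)(c_j(y)+c_k(y))\bigr)\,\kappa_i\otimes a(M).$$
The functional $\nu_y$ sends this to $-a(M)$. By \eqref{eq:Y}, it is therefore enough to prove that $Y_S=0$.

\emph{Step 2: three legs.} Let $\gamma_1,\gamma_2,\gamma_3\in S$ have sum zero. They span a subsystem $D$ of type $A_2$. Let $X$ be the tripod with these momenta, with a lollipop on one leg. The momentum $\beta\in\Sigma$ of the lollipop is transversal to the span of $D$.

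The root structures $S'\supset D$ on $\Sigma$ correspond to the fundamental graded $D$-modules $M'$ over the coset of $\beta$. Equation \eqref{eq:theta} becomes
$$\sum_{S'\supset D}\Omega_{M'}(\beta)\,\Delta_{S'}(e_{\gamma_1}e_{\gamma_2}e_{\gamma_3})=0.$$
The coefficients are equivariant for the transvections that fix $D,\beta_1,\beta_2$ and shift $\beta$ by the span of $D$. By uniqueness in Lemma \ref{lem:exp}, they all vanish. So $\Delta_S(e_{\gamma_1}e_{\gamma_2}e_{\gamma_3})=0$.

\emph{Step 3: four legs.} Let $u$ be a product of Chevalley root vectors for the four roots of $Q_i$. By Step 2, $\Delta_S(u)$ does not depend on the order of the factors. Take the order of \eqref{eq:Qi}. Then $u$ passes through the weight $-2\epsilon_i$, which is not a weight of $1$ or $15$, and which has multiplicity one in $20$.

Define $d_{ij}\in K^*$ by $d_{ij}(\sum_l\eta_l\kappa_l)=\eta_i-\eta_j$. On $K$, the operator $e_{-\epsilon_i+\epsilon_k}e_{-\epsilon_i-\epsilon_k}$ is $d_{ik}$ times a non-zero vector of weight $-2\epsilon_i$. The same holds for the adjoint of the other two factors, with $d_{ij}$. It follows that
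$$\Delta_S(u)=C\,Y_S(d_{ij},d_{ik}),$$
where $C\neq0$ is a constant that is independent of all choices up to sign.

Reversing the order of the factors replaces $u$ by its adjoint. So $Y_S(d_{ij},d_{ik})=Y_S(d_{ik},d_{ij})$, and $Y_S$ is symmetric. We may therefore write $Y_S=\sum_i\kappa_i\otimes\kappa_i\otimes Y_i$, with $Y_i=Y_S(d_{ij},d_{ik})$. Put
$$\phi(S,Q_i)=\frac{Y_i}{P_i(x)P_i(y)}.$$
This function is $\GL(\Sigma)$-equivariant, and \eqref{eq:Y} says that $\sum_i\phi(S,Q_i)=0$.

Finally, let $X$ be a tree whose four leg momenta form a quadruple $Q$. The momentum of its inner edge is a root of exactly two of the three systems containing $Q$, say $S$ and $S'$. The structure constants are $\pm1$, and $P_i$ depends only on the quadruple. So \eqref{eq:theta} gives $\phi(S,Q)=\pm\phi(S',Q)$.

The triples $(Q,S,S')$ form a single orbit, so one sign works for all of them. If it is negative, going around the three systems containing $Q$ gives $\phi=0$. If it is positive, $\phi$ depends only on $Q$, and $\phi=0$ by Lemma \ref{lem:quad}. In both cases $Y_S=0$.
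\end{proof}

\subsection{Only minuscule modules occur}

\begin{lemma}\label{lem:min}
Every module that occurs is minuscule.
\end{lemma}
\begin{proof}
In type $A$ all fundamental representations are minuscule, and type $D_4$ is Lemma \ref{lem:five}. So let $R'$ have type $D$ or $E$ and rank $g-1\ge5$. Fix its simple roots.

Let $D\subset R'$ be a subsystem of type $D_4$, with central node $\circ$. It contains all roots of $R'$ in its rational span, so it is conjugate to the standard one. Hence it lies in a subsystem $S$ obtained by deleting a leaf from some base of $R'$.

The non-minuscule nodes of $S$ are dead. By Lemma \ref{lem:dead}, the restriction of $\Omega(R',\beta)$ to the span of $S$ is a combination of minuscule $\nabla_j^S$. By Remark \ref{rem:lead}, the element $\lambda^D_\circ$ kills $\Omega(R',\beta)$, and it also kills every minuscule $\nabla_i^{R'}$.

We claim that the central roots of such subsystems span all non-minuscule simple roots of $R'$. Given this, Remark \ref{rem:lead} and a dimension count show that the common kernel of the $\lambda_\circ^D$ is spanned by the minuscule $\nabla_i^{R'}$, which proves the lemma.

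A positive root is central in some $D$ if it has product $-1$ with three mutually orthogonal positive roots. This holds for the sum of the simple roots along the path from the branch node to any node that is not a leaf. So we obtain all simple roots other than the three leaves. That settles type $D$. The non-minuscule leaves in type $E$ are themselves central, by the following triples.
\begin{itemize}
\item For $\alpha_2$ in $E_6,E_7,E_8$, take $\alpha_4$, $\ \alpha_3+\alpha_4+\alpha_5$ and $\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$.
\item For $\alpha_1$ in $E_7,E_8$, use the subsystem $D_6$ spanned by $\alpha_2,\dots,\alpha_7$, in standard coordinates with $\alpha_7=\epsilon_1-\epsilon_2$ and $\alpha_3=\epsilon_5+\epsilon_6$. Take $\epsilon_1+\epsilon_2$, $\epsilon_3+\epsilon_4$ and $\epsilon_5+\epsilon_6$.
\item For $\alpha_8$ in $E_8$, take $\alpha_7$, the highest root of this $D_6$, and the highest root of $E_7$.\qedhere
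\end{itemize}
\end{proof}

\subsection{End of the proof}
We now remove the coefficients type by type. The lemmas above remain valid after each subtraction. In each use of Lemma \ref{lem:weyl} below, all hyperplanes that meet $R$ in a root structure of the type of $R_1$ are conjugate under the Weyl group. So the lemma provides a function $f(R)$, and we subtract $\Psi(f)$.

\emph{Type $E$.} For $g=6,7,8$, apply Lemma \ref{lem:weyl} to $R=E_g$ and $\alpha=\alpha_g$. Its hypothesis follows from Lemma \ref{lem:min} and the restrictions of the minuscule representations:
$$
\begin{array}{c|c|c|c|l}
R&R_1&S&V\text{ or }V^*&\text{restrictions to }S\\\hline
E_8&E_7&E_6&27&56=1+27+\overline{27}+1\\
E_7&E_6&D_5&16&27=1+10+16,\quad\overline{27}=1+10+\overline{16}\\
E_6&D_5&A_4&10&10=5+\bar5,\quad16=1+10+\bar5,\quad\overline{16}=1+\overline{10}+5.
\end{array}
$$
The system $E_8$ has no minuscule fundamental representation. So after subtracting, no module occurs for any $R'$ of type $E$, whatever $g$ is. For $g=6$, the half-spin representations of $D_5$ no longer occur either.

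\emph{Type $D$.} For $g\ge5$, apply Lemma \ref{lem:weyl} to $R=D_g$ and $\alpha=\alpha_1$. Here $V$ is the vector representation of $D_{g-2}$, where $D_3=A_3$. It appears once in the vector representation of $D_{g-1}$, and not in the half-spin representations. After subtracting, the vector representation of $R'=D_{g-1}$ does not occur.

We claim that now no module occurs for this $R'$. For $g=5$ this follows from triality, and for $g=6$ from the previous step. For $g\ge7$, the two spin nodes of the standard subsystem $S=D_{g-2}$ are dead. So $\Omega(R',\beta)$ is killed by the two corresponding $\lambda_j^S$. It is also killed by $\lambda_1^{R'},\dots,\lambda^{R'}_{g-3}$. The values of these elements at the origin are all the simple roots, so $\Omega(R',\beta)=0$.

For $g=4$, subtract the function given by Lemma \ref{lem:four}. This removes the representation $6$ of $A_3$.

\emph{Type $A$.} Only $R'=A_{g-1}$ is left. We claim that only its standard representation and the dual can occur. For $g=4$ we have just arranged this. For $g\ge5$, all inner nodes of $A_{g-2}$ are dead. Apply Lemma \ref{lem:dead} to the two standard subsystems of this type. It gives elements $\lambda$ that kill $\Omega(R',\beta)$ and have the values $\alpha_2,\dots,\alpha_{g-2}$ at the origin. By Remark \ref{rem:lead}, their common kernel is spanned by $\nabla_1^{R'}$ and $\nabla_{g-1}^{R'}$. This proves the claim.

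Since $g-2\ge2$, the standard representation of $A_{g-2}$ is not self-dual. So Lemma \ref{lem:weyl} applies to $R=A_g$. After this last subtraction $a=0$, and hence $c=0$. Theorem \ref{thm:iso} is proved.\qed

\section{Application to hairy graphs, knots and the moduli space of curves}\label{s:app}

\subsection{Symmetric powers are asymptotically generic}
Let $g\ge2$. We bound kernels on symmetric powers by reducing modulo a prime, in the spirit of \cite{Mar}.

\begin{lemma}\label{lem:asym}
Let $t\in\Q[G]$ be regular and let $k\ge0$. The kernel of $t$ on $W_s\otimes(\Lambda^*)^{\otimes k}$ has dimension $o(s^{g-1})$.
\end{lemma}
\begin{proof}
We may assume that $t\in\Z[G]$. For an odd prime $p$, let $G_p$ be the image of $G$ in $\GL_g(\F_p)$. Let $k^0_p$ and $k_p$ be the dimensions of the kernels of $t$ on $\Q[G_p]$ and on $\F_p[G_p]$.

We first show that $k_p/|G_p|\to0$ as $p\to\infty$. The moments of the normalized spectral measure of $t^*t$ on $\ell^2(G_p)$ converge to those of its spectral measure on $\ell^2(G)$. The supports are uniformly bounded, and the limit has no atom at zero. Hence $k_p^0/|G_p|\to0$.

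Take a non-zero minor of maximal size in the matrix of $t$ on $\Z[G_p]$. It is divisible by $p^{k_p-k_p^0}$. By Hadamard's inequality its absolute value is at most $C^{|G_p|}$, where $C$ is the sum of the absolute values of the coefficients of $t$. So $k_p-k_p^0\le|G_p|\log C/\log p$, as required.

Now fix $p$. Let $P=\Sym(\Lambda^*\otimes\F_p)$ and $A=P^{G_p}$. Let $V$ be the reduction of $(\Lambda^*)^{\otimes k}\otimes\det^{n+1}$, and let $L$ be the kernel of $t$ on $P\otimes V$. The dimension we want is at most $\dim L_s$.

By the normal basis theorem, the fraction field of $P$ is the regular representation over that of $A$. So the finitely generated graded $A$-modules $P$ and $L$ have ranks $|G_p|$ and $k_p\dim V$. Therefore
$$\sum_{j\le2s}\dim L_j=\Bigl(\frac{k_p\dim V}{|G_p|}+o(1)\Bigr)\frac{(2s)^g}{g!}.$$

The ring $A$ contains the Dickson invariants, of degrees $p^g-p^i$ for $0\le i<g$. It also contains the square of the Moore determinant, of degree $2(1+p+\dots+p^{g-1})$. The greatest common divisor of these degrees divides $2g$. So $A$ is non-zero in all large degrees divisible by $2g$. Since $L$ is torsion-free, $\dim L_s\le\dim L_{s+2gj}$ for all $j$ beyond a bound independent of $s$. It follows that
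$$\limsup_{s\to\infty}\frac{\dim L_s}{s^{g-1}}\le\frac{2^{g+1}\dim V}{(g-1)!}\cdot\frac{k_p}{|G_p|}.$$
Letting $p\to\infty$ proves the lemma.
\end{proof}

\subsection{The dimension of the top degree cohomology}

\begin{thm}\label{thm:asym}
The kernel and the cokernel of
$$\Psi:\bigoplus_{[R]}W_s^{\Aut R}\longrightarrow Z(W_s)\cong(\B^n_{g,s})^*$$
have dimension $o(s^{g-1})$.
\end{thm}
\begin{proof}
For a sequence $(V_s)$ of finite dimensional vector spaces, let $\mathcal F(V_\bullet)$ be the quotient of $\prod_s\Hom(\Q^{\oplus\mathbb N},V_s)$ by the sequences of maps of rank $o(s^{g-1})$. This functor is additive, and hence exact, because exact sequences of vector spaces split. It vanishes precisely when $\dim V_s=o(s^{g-1})$.

By Lemma \ref{lem:asym}, the $G$-module $W=\mathcal F(W_\bullet)$ is generic. There are finitely many $G$-orbits of marked graphs and of relations, and marked graphs have finite stabilizers. So $Z(-)$ is the kernel of a finite matrix over $\Q[G]$, and it commutes with $\mathcal F$. The same holds for the source of $\Psi$. By Theorem \ref{thm:iso}, the map $\mathcal F(\Psi)$ is an isomorphism.
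\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The element $-1\in\Aut R$ acts on $W_s$ by $(-1)^{s+(n+1)g}$. Any element of $\Aut R$ other than $\pm1$ is not a scalar, so its trace on $W_s$ is $O(s^{g-2})$. Thus $W_s^{\Aut R}$ vanishes if $s+(n+1)g$ is odd. Otherwise it has dimension
$$\frac2{|\Aut R|}\,\frac{s^{g-1}}{(g-1)!}+O(s^{g-2}).$$
Apply Theorem \ref{thm:asym}.
\end{proof}

\subsection{Lie algebra weight systems}

\begin{proof}[Proof of Corollary \ref{cor:lie}]
The weight systems of a simple Lie algebra $\g$ on $\B^n_{g,s}$ are spanned by the functionals $T_{\g,h}$ that put an element $h$ of a Cartan subalgebra on every hair. Let $\g=\g_R$. Decomposing each edge into graded pieces writes $T_{\g,h}$ as a sum over all conserved assignments of momenta in $R\cup\{0\}$. A hair on $e$ contributes the factor $p_e(h)$.

For a sublattice $L$ spanned by roots, let $T^L$ be the part of this sum in which the momenta span $L$. Then $\sum_{L'\subseteq L}T^{L'}$ is the weight system of the reductive subalgebra $\bigoplus_{q\in L}\g_q$. By M\"obius inversion, $T^\Lambda$ is a combination of weight systems of simply laced simple Lie algebras of rank at most $g$. If $R$ has type $A$ or $D$, so do all of these.

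An assignment that spans $\Lambda$ is a marking. Hence $T^\Lambda=\Psi(f)$, where $f(R)=\sum_{\gamma\in\Aut R}(\gamma h)^s$. These elements span $W_s^{\Aut R}$. So the image of $\Psi$ lies in the subspace in question, and Theorem \ref{thm:asym} applies.
\end{proof}

\subsection{The moduli space of curves}

\begin{proof}[Proof of Corollary \ref{cor:mgn}]
By \cite{CGP}, see also \cite{AWZ}, the group $W_0H_c^k(\mathcal M_{g,s};\Q)$ is the cohomology, at graphs with $k$ edges, of the complex of graphs with first Betti number $g$, odd edges and $s$ labelled hairs. The identification respects permutations of the labels. The part on which they act by the sign character is the part of $\HGC_{0,0}$ with $s$ hairs. Trivalent graphs have $3g-3+s$ edges, so the multiplicity is $\dim\B^0_{g,s}$. Apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
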